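\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Div}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\title{A short proof of large data global existence for the quantum Navier--Stokes equations with far-field vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gu, Huang and Lei proved that the quantum Navier--Stokes equations in $\R^N$, $N=2,3$, have unique global strong solutions for large initial data whose density is positive and vanishes at infinity. We give a short, self-contained proof of their result. It covers $\gamma\ge1$ in two dimensions and $1\le\gamma\le3$ in three dimensions, and it allows infinite mass when $\gamma=1$. For all these pressure laws the effective velocity $v$ is bounded by one application of the maximum principle, to the function
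\[
\tfrac12|v|^2+\rho^{\gamma-1}+\log\rho-e^{t\Delta}\log\rho_0 .
\]
The remaining pointwise bounds follow from Duhamel's formula, and the Sobolev regularity follows from a semilinear formulation in a Banach algebra. The proof needs no De Giorgi or Moser iteration, no approximation of the data, and no higher-order energy functionals.
\end{abstract}

\tableofcontents

\section{Introduction}

A viscous barotropic fluid with capillarity, of density $\rho$ and velocity $u$, obeys the Navier--Stokes--Korteweg system
\[
\begin{cases}
\rho_t+\Div(\rho u)=0,\\
(\rho u)_t+\Div(\rho u\otimes u)+\nabla\rho^\gamma=\Div\mathbb S+\Div\mathbb K .
\end{cases}
\]
Here $\gamma\ge1$ and, with $\mathcal D(u)=\frac12(\nabla u+(\nabla u)^T)$,
\[
\mathbb S=2\mu(\rho)\mathcal D(u)+\lambda(\rho)(\Div u)\mathbb I,\qquad
\Div\mathbb K=\rho\nabla\Bigl(\kappa(\rho)\Delta\rho+\tfrac12\kappa'(\rho)|\nabla\rho|^2\Bigr).
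\]
We refer to Dunn--Serrin \cite{DS} for the derivation. Hattori--Li \cite{HL} and Danchin--Desjardins \cite{DD} constructed global solutions near a constant state. Bresch--Desjardins--Lin \cite{BDL} studied weak solutions with large data by means of an additional entropy. For the quantum coefficients $\mu=\rho$, $\lambda=0$, $\kappa=1/\rho$, the system becomes parabolic in terms of the effective velocity $u+\nabla\log\rho$; see J\"ungel \cite{J10,J11}.

Haspot \cite{Haspot} used this structure to study large isothermal solutions in several dimensions; see also \cite[Remark 1.1]{HMZ}. Global strong solutions with large data away from vacuum were obtained by Huang--Meng--Zhang \cite{HMZ} on the torus, by Huang--Gu--Lei \cite{HGL} in the whole space, and by Li--L\"u--Zhou \cite{LLZ} in bounded domains. In three dimensions these papers require $\gamma<7/3$, $\gamma<8/3$ and $\gamma<3$, respectively. All three use De Giorgi or Moser iteration.

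Far-field vacuum was treated by Gu--Huang--Lei \cite{GHL}. Their proof starts from the density upper bound of \cite{HGL}. It continues with two Moser iterations for the density relative to a mollified weight, separate comparison arguments for $\gamma>1$ and $\gamma=1$, a De Giorgi iteration for the density gradient, and higher-order energy estimates. Huang--Zhou \cite{HZ1} then considered the three-dimensional system coupled to a Poisson equation, with finite mass. They observed that the bound $\rho\in L^2(0,T;L^\infty)$, which is also proved in \cite[Corollary 3.2]{LLZ}, can take the place of the density upper bound when $\gamma\le3$. They keep the weight and the two comparison arguments of \cite{GHL}. They construct mild solutions of a weighted conservative system with mollified data, derive Sobolev estimates for these approximations, and pass to the limit.

Our purpose is to prove the full result of \cite{GHL} by a shorter argument. We consider, in $\R^N$ with $N=2,3$,
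\begin{equation}\label{QNS}
\begin{cases}
\rho_t+\Div(\rho u)=0,\\
(\rho u)_t+\Div(\rho u\otimes u)+\nabla\rho^\gamma
=\Div\bigl(2\rho\mathcal D(u)+\rho\nabla^2\log\rho\bigr),\\
(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{cases}
\end{equation}
and we seek solutions with $(\rho,u)\to0$ as $|x|\to\infty$. We use the notation
\[
h=\log\rho,\qquad g=\nabla h,\qquad v=u+g,\qquad
\theta=\rho^{\gamma-1},\qquad \Phi=|g|^2-v\cdot g,
\]
and a subscript $0$ denotes an initial value. For a space $\mathcal X$ of functions on $\R^N$ we write $C_T\mathcal X=C([0,T];\mathcal X)$ and $L^2_T\mathcal X=L^2(0,T;\mathcal X)$. The data always satisfy
\begin{equation}\label{data}
0<\rho_0\in H^3,\qquad u_0\in H^2,\qquad g_0\in L^\infty,\qquad \nabla g_0\in H^1 .
\end{equation}
Let $\sigma=0$ if $\gamma>1$ and $\sigma=1$ if $\gamma=1$. A \emph{strong solution} on $[0,T]$ is a distributional solution of \eqref{QNS} such that $0<\rho\in C_TH^3$, $u+\sigma tg_0\in C_TH^2$, and $g$ is bounded.

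\begin{theorem}\label{thm1}
Let $1<\gamma<\infty$ if $N=2$, and $1<\gamma\le3$ if $N=3$. Assume \eqref{data}, $\rho_0\in L^1$ and $\rho_0^{\gamma-1}g_0\in L^2$. Then \eqref{QNS} has a unique global strong solution. For each $T<\infty$ there is a constant $C_T\ge1$, depending only on $N$, $\gamma$, $T$ and the norms of the data in these assumptions, such that
\begin{equation}\label{pointwise}
C_T^{-1}\rho_0\le\rho\le C_T\rho_0,\qquad \rho+|v|+|g|\le C_T
\qquad\text{on }[0,T]\times\R^N .
\end{equation}
The solution satisfies
\begin{equation}\label{reg}
\begin{aligned}
&\rho\in C_TH^3\cap L^2_TH^4,\qquad \rho_t\in C_TH^1\cap L^2_TH^2,\\
&u+\sigma tg_0,\quad v-v_0+\sigma tg_0,\quad g-g_0\in C_TH^2,\\
&\nabla u,\quad\nabla v,\quad\nabla g\in C_TH^1\cap L^2_TH^2,\\
&u_t+\sigma g_0,\quad v_t+\sigma g_0,\quad g_t\in C_TL^2\cap L^2_TH^1
\end{aligned}
\end{equation}
with $\sigma=0$. In particular $u\in C_TH^2\cap L^2_TH^3$. As $|x|\to\infty$, we have $\rho,u\to0$ uniformly on $[0,T]$.
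\end{theorem}

\begin{theorem}[The isothermal case]\label{thm2}
Let $N=2,3$ and $\gamma=1$. Assume \eqref{data} and $g_0(x)\to0$ as $|x|\to\infty$. Then \eqref{QNS} has a unique global strong solution. For each $T<\infty$ it satisfies \eqref{reg} with $\sigma=1$, and \eqref{pointwise} with $C_T$ depending only on $N$, $T$ and the norms in \eqref{data}. As $|x|\to\infty$, we have $\rho,u,v,g\to0$ uniformly on $[0,T]$.
\end{theorem}

\begin{remark}
These statements contain Theorems 1.1 and 1.2 of \cite{GHL}, where $\gamma<8/3$ is assumed for $N=3$. The larger range $\gamma\le3$ comes from the observation of Huang--Zhou \cite{HZ1} recalled above. Our contribution is the simpler proof.
\end{remark}

Section \ref{sec:prelim} collects the preliminary lemmas and describes the method and its sources. The pointwise estimates are proved in Sections \ref{sec:density}--\ref{sec:gradient}, and the theorems in Section \ref{sec:proof}. The local solution is constructed in the Appendix.

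\section{Preliminaries and main strategies}\label{sec:prelim}

\subsection{Reformulation of the equations}\label{sec:reform}

Let $m=\rho v=\rho u+\nabla\rho$. The product rule gives
\[
2\rho\mathcal D(u)+\rho\nabla^2\log\rho-\rho u\otimes u
=2\mathcal D(\rho u)+\nabla^2\rho-\rho v\otimes v .
\]
By the continuity equation, $\Div(2\mathcal D(\rho u)+\nabla^2\rho)=\Delta m-\nabla\rho_t$. Hence \eqref{QNS} is equivalent to the following system for $U=(\rho,m)$:
\begin{equation}\label{cons}
U_t-\Delta U=-\Div F(U),\qquad
F(U)=\Bigl(m,\ \frac{m\otimes m}{\rho}+\rho^\gamma\mathbb I\Bigr).
\end{equation}
The flux and its Jacobian satisfy
\begin{equation}\label{flux}
\frac{|F(U)|}{|U|}+|DF(U)|\le C(1+|v|^2+\theta).
\end{equation}

Set $\cP=\partial_t-\Delta+(v-2g)\cdot\nabla$. For any function $f$, the first equation of \eqref{cons} implies
\begin{equation}\label{transport}
(\partial_t-\Delta)(\rho f)+\Div(\rho fv)=\rho\,\cP f .
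\end{equation}
Taking for $f$ the components of $v$, we see that \eqref{cons} is equivalent to
\begin{equation}\label{hv}
h_t-\Delta h=\Phi-\Div v,\qquad \cP v=-\gamma\theta g .
\end{equation}
We use the chain rule $\cP\phi(f)=\phi'(f)\cP f-\phi''(f)|\nabla f|^2$, and we differentiate the equation for $h$. This gives
\begin{equation}\label{identities}
\begin{aligned}
\cP\tfrac12|v|^2&=-|\nabla v|^2-\gamma\theta\,v\cdot g,
&\cP h&=-\Div v-|g|^2,\\
\cP\theta&=-(\gamma-1)\theta\bigl(\Div v+\gamma|g|^2\bigr),\quad
&\rho\,\cP g_i&=-\Div(\rho\,\partial_iv).
\end{aligned}
\end{equation}
We apply these product and chain rules only to locally bounded functions $f$ with $f_t,\nabla^2f\in L^2_{\rm loc}$ and $\nabla f\in L^4_{\rm loc}$. For such functions they hold almost everywhere and in distributions.

\subsection{Local well-posedness}

As in \cite{GHL}, we work in the space
\[
\B=\{f\in L^\infty:\nabla f\in H^1\},\qquad
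\|f\|_\B=\|f\|_{L^\infty}+\|\nabla f\|_{H^1}.
\]
We also set $q=\log(\rho/\rho_0)$.

\begin{lemma}[Local solutions and continuation]\label{lem:local}
Let $\gamma\ge1$. Assume \eqref{data} and, if $\gamma>1$, that $\rho_0^{\gamma-1}g_0\in L^2$. Then there are $T_*\in(0,\infty]$ and a pair $(\rho,u)$ which, for every $S<T_*$, is a strong solution on $[0,S]$, has the regularity \eqref{reg} on $[0,S]$, and satisfies $q,g,v,\theta\in C_S\B$. Moreover,
\begin{equation}\label{blowup}
T_*<\infty\quad\Longrightarrow\quad\sup_{t<T_*}\|(q,g,v)(t)\|_{L^\infty}=\infty .
\end{equation}
\end{lemma}

The proof is given in Subsection \ref{sec:local}. Until the end of Section \ref{sec:gradient} we consider this solution on $[0,S]$, where $S<\min\{T,T_*\}$ and $T<\infty$ is fixed. The constants $C$ depend only on $N$ and $\gamma$. The constants $C_T$ may also depend on $T$ and on the norms of the data, but not on $S$.

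\subsection{A time-integrated upper bound for the density}

Finite mass and the restriction on $\gamma$ are used only in the next lemma. For $N=3$ the estimate is known from \cite{LLZ,HZ1}, and the bound for $\nabla^2\sqrt\rho$ is as in \cite{J10}. We include the proof.

\begin{lemma}\label{lem:energy}
Under the assumptions of Theorem \ref{thm1} or Theorem \ref{thm2},
\[
\int_0^S\|\theta(t)\|_{L^\infty}\,dt\le C_T .
\]
\end{lemma}

\begin{proof}
If $\gamma=1$, then $\theta=1$. Let $\gamma>1$ and $f=1+\frac12|v|^2+\frac12|g|^2+\frac{\theta}{\gamma-1}$. By \eqref{identities} and the symmetry of $\nabla g$,
\[
\rho\,\cP f=-\rho\bigl(|\nabla v|^2-\nabla v:\nabla g+|\nabla g|^2+\gamma\theta|g|^2\bigr)
-\Div\bigl(\rho^\gamma v+\rho(g\cdot\nabla)v\bigr).
\]
Thus \eqref{transport} gives $(\rho f)_t+\Div J\le-\frac12\rho|\nabla g|^2$, where
\[
J=\rho fv-\nabla(\rho f)+\rho^\gamma v+\rho(g\cdot\nabla)v .
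\]
On $[0,S]\times\R^N$, $|J|$ is at most a constant times $\rho_0(1+|\nabla v|+|\nabla g|)$. It is therefore integrable, because $\rho_0\in L^1\cap L^2$. Integrating the inequality, we obtain
\begin{equation}\label{energy}
\int(\rho f)(t)\,dx+\frac12\int_0^t\!\!\int\rho|\nabla g|^2\,dx\,ds
\le\|\rho_0\|_{L^1}\|f_0\|_{L^\infty}.
\end{equation}
Since $\rho g=\nabla\rho$, an integration by parts gives
\[
\int\rho|g|^4\,dx=-\int\rho\Div(|g|^2g)\,dx\le4\int\rho|g|^2|\nabla g|\,dx .
\]
By the Cauchy--Schwarz inequality, $\int\rho|g|^4\le16\int\rho|\nabla g|^2$. The function $\psi=\sqrt\rho$ has $\nabla\psi=\frac12\psi g$ and $\nabla^2\psi=\psi(\frac12\nabla g+\frac14g\otimes g)$. Hence \eqref{energy} yields
\[
\sup_{t\le S}\|\psi\|_{H^1}^2+\int_0^S\|\psi\|_{H^2}^2\,dt\le C_T .
\]
We now use $\|\psi\|_{L^\infty}\le C\|\psi\|_{H^1}^{1-\delta}\|\psi\|_{H^2}^{\delta}$. For $N=3$ we take $\delta=1/2$, which is Agmon's inequality \cite{Agmon}. For $N=2$ we take $\delta=1/\gamma$, and the inequality follows from $H^{1+\delta}\hookrightarrow L^\infty$. In both cases $\delta(\gamma-1)\le1$, so
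\[
\|\theta\|_{L^\infty}=\|\psi\|_{L^\infty}^{2(\gamma-1)}\le C_T\bigl(1+\|\psi\|_{H^2}^2\bigr).\qedhere
\]
\end{proof}

\subsection{A comparison principle and a Gronwall inequality}

We use three standard facts about the heat equation on $\R^N$. A solution that is continuous in time with values in $L^2+L^\infty$ is given by Duhamel's formula. We have $\|\nabla e^{t\Delta}f\|_{L^\infty}\le Ct^{-1/2}\|f\|_{L^\infty}$. A solution with initial value in $H^1$ and source in $L^2_SL^2$ belongs to $L^2_SH^2$. The next two lemmas are also classical; for the second, see \cite[Section 7.1]{Henry}.

\begin{lemma}[Comparison principle]\label{lem:max}
Let $Z,Z_t,\nabla Z,\nabla^2Z$ be square integrable on $(0,S)\times\R^N$ with respect to $e^{-|x|}dx\,dt$. If $\cP Z\le0$ almost everywhere and $Z(0)\le0$, then $Z\le0$.
\end{lemma}

\begin{proof}
Let $b$ be the supremum of $1+|v-2g|$ on $[0,S]\times\R^N$, which is finite. Testing with $Z_+e^{-|x|}$ gives
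\[
\frac12\frac{d}{dt}\int Z_+^2e^{-|x|}dx
\le\int\bigl(bZ_+|\nabla Z_+|-|\nabla Z_+|^2\bigr)e^{-|x|}dx
\le\frac{b^2}{4}\int Z_+^2e^{-|x|}dx .
\]
Since $Z_+(0)=0$, it follows that $Z_+=0$.
\end{proof}

\begin{lemma}[Singular Gronwall inequality]\label{lem:gronwall}
Let $0\le\alpha<1$, $A,K\ge0$, $S\le T$ and $0\le y\in L^1(0,S)$. Suppose that, almost everywhere,
\[
y(t)\le At^{-\alpha}+K\int_0^t(t-s)^{-1/2}y(s)\,ds .
\]
Then $y(t)\le C(\alpha,K,T)At^{-\alpha}$ almost everywhere.
\end{lemma}

\begin{proof}
Inserting the inequality into itself gives
\[
y(t)\le C(\alpha,K,T)At^{-\alpha}+\pi K^2\int_0^ty(s)\,ds .
\]
The usual Gronwall inequality bounds the last integral by $C(\alpha,K,T)A$.
\end{proof}

\subsection{Main strategies}

By \eqref{blowup}, it suffices to bound $q$, $g$ and $v$. Three devices shorten the argument.

\paragraph{One comparison function for all $\gamma$.}
The idea of bounding $v$ by the maximum principle comes from \cite{GHL}. For $\gamma>1$ that paper uses a regularization of $|v|+\frac{2\sqrt\gamma}{\gamma-1}\rho^{(\gamma-1)/2}$ and a modified drift. For $\gamma=1$ it uses $\frac12|v|^2+h-\eta*h_0$, where $\eta$ is a mollifier. We show that the isothermal function serves for every $\gamma\ge1$ once $\theta$ is added to it. Indeed, by \eqref{identities}, $\cP\theta$ contains the term $-\gamma(\gamma-1)\theta|g|^2$, which absorbs the pressure work $\gamma\theta\,v\cdot g$ at the cost of $C\theta|v|^2$. The sum $\frac12|v|^2+\theta$ resembles the Bernoulli function, whose maximum principle is classical for steady incompressible flow \cite{GW}. Density-weighted moments of a similar sum are estimated in \cite{HZ2}.

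We also replace $\eta*h_0$ by $e^{t\Delta}h_0$. The lower bound needed for $h-e^{t\Delta}h_0$ then follows at once from $\Phi\ge-\frac14|v|^2$ and the positivity of the heat kernel. This way of bounding a density from below is familiar from the one-dimensional vanishing viscosity method; see \cite[Chapter 1]{Lu} and \cite{CHY}. The isothermal estimate in \cite{HZ1} is likewise closed by a lower bound for $h-h_0$.

\paragraph{The initial density as a weight.}
As noted in \cite{GHL}, the differentiated flux in \eqref{cons} grows linearly in $\nabla U$ once $v$ and $\theta$ are bounded. Both \cite{GHL} and \cite{HZ1} divide the equations by a smooth weight. We leave the equations unchanged and estimate Duhamel's formula in the norm $\|f/\rho_0\|_{L^\infty}$. The weight is never differentiated, and one application of Lemma \ref{lem:gronwall} bounds $\rho/\rho_0$ and $\nabla\rho/\rho_0$ together.

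\paragraph{A semilinear equation in a Banach algebra.}
The triple $(q,g,v)$ solves a semilinear equation in $\B$ with an explicit semigroup. While the triple stays bounded in $L^\infty$, the nonlinearity grows at most linearly with its norm in $\B$. One integral equation therefore gives both the local solution, in the final regularity class, and the criterion \eqref{blowup}. This replaces the reference fields and the higher-order estimates of \cite{GHL}, and the approximation procedure of \cite{HZ1}.

\section{A lower bound for the relative density}\label{sec:density}

The function $h_0$ is Lipschitz with constant $L=\|g_0\|_{L^\infty}$. Hence $H=e^{t\Delta}h_0$ is well defined, $\nabla H=e^{t\Delta}g_0$, and
\begin{equation}\label{H}
|H-h_0|\le CL\sqrt t,\qquad|\nabla H|\le L,\qquad H_t,\ \nabla^2H\in C_SL^2 .
\end{equation}
Define
\[
z=h-H,\qquad
X(t)=1+L^2+\sup_{[0,t]\times\R^N}\Bigl(\tfrac12|v|^2+\theta\Bigr).
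\]
The function $X$ is finite, continuous and nondecreasing on $[0,S]$.

\begin{lemma}\label{lem:lower}
For $0\le t\le S$ and $x\in\R^N$,
\begin{equation}\label{lower}
z(t,x)\ge-\frac12\int_0^tX(s)\,ds-C\sqrt{tX(t)} .
\end{equation}
\end{lemma}

\begin{proof}
The function $z=q-(H-h_0)$ is bounded and vanishes at $t=0$. By \eqref{hv},
\[
z(t)=\int_0^te^{(t-s)\Delta}\Phi(s)\,ds-\int_0^t\Div e^{(t-s)\Delta}v(s)\,ds .
\]
In the first integral we use $\Phi\ge-\frac14|v|^2\ge-\frac12X(s)$. The second integrand has absolute value at most $C(t-s)^{-1/2}X(t)^{1/2}$.
\end{proof}

\section{An upper bound for the effective velocity}\label{sec:velocity}

\begin{proposition}\label{prop:v}
Let $\gamma\ge1$ and $k(t)=1+\|\theta(t)\|_{L^\infty}$. Then
\begin{equation}\label{vbound}
X(t)\le2X(0)\exp\Bigl(C\int_0^tk(s)\,ds\Bigr),\qquad0\le t\le S .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: The differential inequality.} Set
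\[
W=\tfrac12|v|^2+\theta+z,\qquad a=1+(\gamma-1)\theta .
\]
We have $1\le a\le Ck$ and $\theta\le Ca$. The last inequality also holds for $\gamma=1$, since then $\theta=a=1$. By \eqref{identities} and $\cP H=(v-2g)\cdot\nabla H$,
\begin{align*}
\cP W={}&-|\nabla v|^2-a\Div v-\bigl(1+\gamma(\gamma-1)\theta\bigr)|g|^2\\
&-\gamma\theta\,v\cdot g-(v-2g)\cdot\nabla H .
\end{align*}
Since $1+\gamma(\gamma-1)\theta\ge a$, Young's inequality gives
\begin{align*}
\cP W&\le\bigl(\sqrt N\,a|\nabla v|-|\nabla v|^2\bigr)
+a\bigl((C|v|+2L)|g|-|g|^2\bigr)+L|v|\\
&\le Ca\bigl(a+|v|^2+L^2\bigr)\le C_1k(t)X(t),
\end{align*}
where $C_1$ depends only on $N$ and $\gamma$.

\medskip\noindent
\textbf{Step 2: Comparison and conclusion.} By Lemma \ref{lem:local} and \eqref{H}, $W$ is bounded and continuous, and $W_t,\nabla W,\nabla^2W$ are bounded in $L^2+L^\infty$ on $[0,S]$. Lemma \ref{lem:max} therefore applies to $W-\sup_xW(0,x)-C_1\int_0^tkX\,ds$. As $z(0)=0$, it gives
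\[
1+L^2+W(t,x)\le X(0)+C_1\int_0^tkX\,ds .
\]
We subtract \eqref{lower}. The resulting bound for $1+L^2+\frac12|v|^2+\theta$ is nondecreasing in $t$, so
\[
X(t)\le X(0)+C\int_0^tkX\,ds+C\sqrt{tX(t)} .
\]
The last term is at most $\frac12X(t)+Ct$, and $t\le\int_0^tkX\,ds$. Thus $X(t)\le2X(0)+C\int_0^tkX\,ds$, and \eqref{vbound} follows from Gronwall's inequality.
\end{proof}

\section{An upper bound for the logarithmic density gradient}\label{sec:gradient}

\begin{proposition}\label{prop:g}
Let $\gamma\ge1$ and suppose that $X(S)\le M$. Then $|q|+|g|\le C_M$ on $[0,S]\times\R^N$, where $C_M$ depends only on $N$, $\gamma$, $T$, $M$ and $\|\nabla v_0\|_{H^1}$.
\end{proposition}

\begin{proof}
Note that $M$ also bounds $L^2$ and $\frac12|v_0|^2$.

\medskip\noindent
\textbf{Step 1: A weighted heat estimate.} Write $\|f\|_*=\|f/\rho_0\|_{L^\infty}$, and let $G_t$ be the heat kernel. Since $\rho_0(x-y)\le e^{L|y|}\rho_0(x)$, H\"older's inequality and scaling give
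\begin{equation}\label{weighted}
\begin{aligned}
\|\nabla^je^{t\Delta}f\|_*
&\le\bigl\|e^{L|\cdot|}\nabla^jG_t\bigr\|_{L^{p'}}\|f/\rho_0\|_{L^p}\\
&\le C_M\,t^{-\frac j2-\frac N{2p}}\|f/\rho_0\|_{L^p}
\end{aligned}
\end{equation}
for $j\in\{0,1\}$, $p\in\{2N,\infty\}$ and $0<t\le T$.

\medskip\noindent
\textbf{Step 2: The conservative variables.} Let $y(t)=\|U(t)\|_*+\|\nabla U(t)\|_*$. We have
\[
U=\rho_0e^q(1,v),\qquad\partial_iU=\rho_0e^q(g_i,\ g_iv+\partial_iv).
\]
Since $\nabla v\in L^2_SH^2\subset L^2_SL^\infty$, it follows that $y\in L^2(0,S)$. At $t=0$, every term in these formulas is $\rho_0$ times a bounded function, except for $\rho_0\partial_iv_0$, where $\partial_iv_0\in H^1\hookrightarrow L^{2N}$. By \eqref{cons},
\begin{equation}\label{duhamel}
\nabla^jU(t)=e^{t\Delta}\nabla^jU_0-\int_0^t\Div e^{(t-s)\Delta}\nabla^j\bigl[F(U(s))\bigr]\,ds,
\qquad j=0,1 .
\end{equation}
By \eqref{flux}, $|\nabla^j[F(U)]|\le CM|\nabla^jU|$ for $j=0,1$. Hence \eqref{weighted} yields
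\[
y(t)\le C_Mt^{-1/4}+C_M\int_0^t(t-s)^{-1/2}y(s)\,ds .
\]
Lemma \ref{lem:gronwall} gives $y(t)\le C_Mt^{-1/4}$ almost everywhere.

\medskip\noindent
\textbf{Step 3: The density.} The initial term in the first component of \eqref{duhamel} does not involve $\nabla v_0$. That component therefore gives, for every $t\le S$,
\[
\|\rho(t)\|_*+\|\nabla\rho(t)\|_*\le C_M+C_M\int_0^t(t-s)^{-1/2}s^{-1/4}\,ds\le C_M .
\]
In other words, $e^q(1+|g|)\le C_M$. On the other hand, $q=z+(H-h_0)\ge-C_M$ by \eqref{H} and \eqref{lower}. These two bounds prove the proposition.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
\textbf{Step 1: Global existence.} Take the solution of Lemma \ref{lem:local} and fix $T<\infty$. Lemma \ref{lem:energy} and Proposition \ref{prop:v} give $X(S)\le C_T$ for all $S<\min\{T,T_*\}$. By Proposition \ref{prop:g},
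\[
|q|+|g|+|v|\le C_T\qquad\text{for }0\le t<\min\{T,T_*\}.
\]
If $T_*$ were finite, the choice $T=T_*$ would contradict \eqref{blowup}. Thus $T_*=\infty$. Since $\rho=\rho_0e^q$, the same bound proves \eqref{pointwise}. The regularity \eqref{reg} is part of Lemma \ref{lem:local}.

\medskip\noindent
\textbf{Step 2: Uniqueness.} Consider two strong solutions on $[0,T]$ with the same data. Their conservative variables $U_1,U_2$ belong to $C_TL^\infty$ and solve \eqref{cons}. For some $R$, both take values in the convex set $\{0<\rho\le R,\ |m|\le R\rho\}$. By \eqref{flux}, $F$ is Lipschitz on this set. Duhamel's formula gives
\[
\|(U_1-U_2)(t)\|_{L^\infty}\le C(R)\int_0^t(t-s)^{-1/2}\|(U_1-U_2)(s)\|_{L^\infty}\,ds .
\]
Lemma \ref{lem:gronwall} with $A=0$ shows that $U_1=U_2$. Since $u=(m-\nabla\rho)/\rho$, the two solutions coincide.

\medskip\noindent
\textbf{Step 3: Behavior at infinity.} The space $H^2$ embeds in $C_0(\R^N)$, the continuous functions vanishing at infinity. By \eqref{reg}, $\rho$ and $u+\sigma tg_0$ are continuous curves in $C_0(\R^N)$. In Theorem \ref{thm2} we have $g_0\in C_0(\R^N)$, so the same is true of $u$, $g$ and $v$. A continuous curve on $[0,T]$ has compact image, and the elements of a compact subset of $C_0(\R^N)$ tend to zero uniformly.
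\end{proof}

\begin{remark}
Propositions \ref{prop:v} and \ref{prop:g} use only the assumptions of Lemma \ref{lem:local}. Hence, for every $\gamma\ge1$ and without finite mass, $T_*<\infty$ implies $\int_0^{T_*}\|\rho\|_{L^\infty}^{\gamma-1}\,dt=\infty$.
\end{remark}

\section{Appendix}

\subsection{An auxiliary lemma}

The Banach space $\B$ contains the constants and $H^2$. Since $H^1\hookrightarrow L^{2N}$, Morrey's inequality shows that its elements are uniformly H\"older continuous. Translations therefore act continuously on $\B$.

\begin{lemma}[Product estimates]\label{lem:product}
For $f,w\in\B$ and $\varphi\in H^j$, $j=1,2$,
\begin{align}
\|fw\|_\B+\|f\nabla w\|_{H^1}&\le C\bigl(\|f\|_{L^\infty}\|w\|_\B+\|w\|_{L^\infty}\|f\|_\B\bigr),\label{p1}\\
\|e^f\|_\B&\le Ce^{2\|f\|_{L^\infty}}\bigl(1+\|f\|_\B\bigr),\label{p2}\\
\|f\varphi\|_{H^j}&\le C\|f\|_\B\|\varphi\|_{H^j}.\label{p3}
\end{align}
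The map $f\mapsto e^f$ is Lipschitz on bounded subsets of $\B$.
\end{lemma}

\begin{proof}
Since $f(\partial_if)^3\in W^{1,1}$, we have $\int(\partial_if)^4=-3\int f(\partial_if)^2\partial_i^2f$. This gives the Gagliardo--Nirenberg inequality
\[
\|\nabla f\|_{L^4}^2\le C\|f\|_{L^\infty}\|\nabla^2f\|_{L^2}.
\]
We expand the derivatives in \eqref{p1} and \eqref{p2}. The inequality above controls the terms $\nabla f\otimes\nabla w$ and $e^f\nabla f\otimes\nabla f$. Each of the other terms is a product of a bounded function and an $L^2$ function. For \eqref{p3} we use $H^1\hookrightarrow L^4$ and $H^2\hookrightarrow L^\infty$. By \eqref{p1}, $\B$ is a Banach algebra, and the last assertion follows from the exponential series.
\end{proof}

\subsection{Proof of Lemma \ref{lem:local}}\label{sec:local}

\begin{proof}
By \eqref{data}, $g_0,v_0\in\B$. We also have $\theta_0\in\B$. This is clear for $\gamma=1$. For $\gamma>1$, both $\nabla\theta_0=(\gamma-1)\theta_0g_0$ and $\nabla^2\theta_0=(\gamma-1)(\theta_0\nabla g_0+g_0\otimes\nabla\theta_0)$ belong to $L^2$. In this proof the constants may depend on $\|g_0\|_\B$ and $\|\theta_0\|_\B$.

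\medskip\noindent
\textbf{Step 1: A semilinear system.} We regard the components of $Y=(q,g,v)$ as independent unknowns. We define $\theta=\theta_0e^{(\gamma-1)q}$ and $\Phi=|g|^2-v\cdot g$, and solve
\begin{equation}\label{semilinear}
\begin{cases}
q_t-\Delta q=\Div(g_0-v)+\Phi,\\
g_t-\Delta g+\nabla\Div v=\nabla\Phi,\\
v_t-\Delta v=(2g-v)\cdot\nabla v-\gamma\theta g,
\end{cases}
\qquad Y(0)=Y_0=(0,g_0,v_0).
\end{equation}
Let $\mathcal N(Y)$ be the right-hand side, and equip $\mathcal E=\B+H^1$ with the usual norm of a sum of Banach spaces. For $Y\in\B$, the terms $\Phi$ and $\theta g$ lie in $\B$, and the other terms of $\mathcal N(Y)$ lie in $H^1$. By Lemma \ref{lem:product}, $\mathcal N:\B\to\mathcal E$ is Lipschitz on bounded sets, and
\begin{equation}\label{tame}
\|\mathcal N(Y)\|_{\mathcal E}\le C(M)\bigl(1+\|Y\|_\B\bigr)
\qquad\text{if }\|Y\|_{L^\infty}\le M .
\end{equation}

The left-hand side of \eqref{semilinear} generates the semigroup
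\[
\mathcal G(t)(q,g,v)=\bigl(e^{t\Delta}q,\ e^{t\Delta}g-t\nabla\Div e^{t\Delta}v,\ e^{t\Delta}v\bigr).
\]
This is convolution with $t^{-N/2}\Gamma(x/\sqrt t)$, where $\Gamma$ is a matrix of Schwartz functions whose integral is the identity. Hence $\mathcal G(t)$ is uniformly bounded and strongly continuous on $\B$. It also maps $H^1$ into $H^2\hookrightarrow\B$ with norm at most $C(1+t^{-1/2})$. Consequently,
\begin{equation}\label{smoothing}
\|\mathcal G(t)f\|_\B\le C(1+t^{-1/2})\|f\|_{\mathcal E}.
\end{equation}

\medskip\noindent
\textbf{Step 2: Existence and continuation.} Consider the equation
\begin{equation}\label{mild}
Y(t)=\mathcal G(t)Y_0+\int_0^t\mathcal G(t-s)\mathcal N(Y(s))\,ds
\end{equation}
on the closed ball of radius $R=1+\|Y_0\|_\B\sup_t\|\mathcal G(t)\|_{\B\to\B}$ in $C_\tau\B$. By \eqref{smoothing}, the integral term has norm and Lipschitz constant at most $C(R)(\tau+\sqrt\tau)$. The contraction principle gives a unique solution for a time $\tau>0$ that depends only on a bound for $\|Y_0\|_\B$. The equation is autonomous, and this argument applies to any initial value in $\B$. We obtain a maximal solution $Y\in C([0,T_*);\B)$, and $\|Y(t)\|_\B$ is unbounded if $T_*<\infty$.

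Suppose that $T_*<\infty$ and $\|Y\|_{L^\infty}\le M$ on $[0,T_*)$. By \eqref{tame}--\eqref{mild}, the function $y=1+\|Y\|_\B$ satisfies
\[
y(t)\le Cy(0)+C(M,T_*)\int_0^t(t-s)^{-1/2}y(s)\,ds .
\]
Lemma \ref{lem:gronwall} bounds $y$ on $[0,S]$ uniformly in $S<T_*$, which is a contradiction. This proves \eqref{blowup}.

\medskip\noindent
\textbf{Step 3: Return to $(\rho,u)$.} Fix $S<T_*$. The function $Y$ solves \eqref{semilinear} in distributions. Since $g_0$ is a gradient, $\Delta g_0=\nabla\Div g_0$. Therefore $g-g_0-\nabla q\in C_S(L^2+L^\infty)$ solves the homogeneous heat equation with zero initial value, and so it vanishes. Set $h=h_0+q$, $\rho=e^h$ and $u=v-g$. Then $g=\nabla h$, $\theta=\rho^{\gamma-1}\in C_S\B$, and \eqref{hv} holds. By Subsection \ref{sec:reform}, $(\rho,u)$ solves \eqref{QNS}.

\medskip\noindent
\textbf{Step 4: Regularity.} The function $\nabla v$ solves a heat equation with initial value in $H^1$ and source in $C_SL^2$. Hence $\nabla v\in L^2_SH^2$. Next, $\nabla g$ solves a heat equation with initial value in $H^1$ and source $\nabla^2(\Phi-\Div v)\in L^2_SL^2$. Hence $\nabla g\in L^2_SH^2$. The last two equations of \eqref{semilinear} now give
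\[
g_t,\quad v_t+\gamma\theta g\in C_SL^2\cap L^2_SH^1 .
\]
Integrating $g_t$ in time and using $\nabla g\in C_SH^1$, we get $g-g_0\in C_SH^2$.

The function $\gamma\theta g-\sigma g_0$ equals $\frac{\gamma}{\gamma-1}\nabla\theta$ if $\gamma>1$, and $g-g_0$ if $\gamma=1$. In both cases it belongs to $C_SH^1$. Thus $v_t+\sigma g_0\in C_SL^2\cap L^2_SH^1$, and, as for $g$, we get $v-v_0+\sigma tg_0\in C_SH^2$. The assertions about $u$ follow from $u=v-g$ and $u_0\in H^2$.

Finally, \eqref{p3} gives, in this order,
\begin{gather*}
\rho=e^q\rho_0\in C_SH^2,\qquad
\nabla\rho=\rho g\in C_SH^2,\qquad
\nabla^2\rho=g\otimes\nabla\rho+\rho\nabla g\in L^2_SH^2,\\
\rho_t=-u\cdot\nabla\rho-\rho\Div u\in C_SH^1\cap L^2_SH^2 .
\end{gather*}
This proves \eqref{reg} on $[0,S]$. In particular $(\rho,u)$ is a strong solution.
\end{proof}

\end{document}
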